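# A Marshall Inequality for Totally Positive Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonparametric maximum likelihood estimator of a bivariate distribution which is totally positive of order two (TP2), or equivalently of a likelihood ratio ordered family of conditional distributions, is analysed without regularity assumptions. It is shown that for any data set and any TP2 distribution, the estimator obeys the same uniform error bound over rectangles as the empirical distribution, on the square-root scale and up to a logarithmic factor. This gives the rate $n^{-1/2}$ for the joint distribution, uniformly over all TP2 distributions, and the optimal rates for conditional distribution functions, all up to logarithms. Some loss is unavoidable: for the uniform distribution on a triangle, the estimator is not $\sqrt n$-consistent.

## 1 Introduction

Order constraints make it possible to estimate the conditional distribution of a response $Y$, given a real covariate $X$, without tuning parameters. Under the usual stochastic order this reduces to isotonic regression, whose accuracy is well understood, see Mösching and Dümbgen (2020) and Henzi et al. (2021). The likelihood ratio order is stronger. Dümbgen and Mösching (2023) prove that the conditional distributions can be chosen isotonic in this order exactly when $R=\mathcal L(X,Y)$ has the following property.

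**Total positivity of order two (TP2):** For Borel sets $A_1<A_2$ and $B_1<B_2$ (element-wise),
$$R(A_1\times B_2)R(A_2\times B_1)\le R(A_1\times B_1)R(A_2\times B_2).\tag{1}$$

They also observe that a TP2 distribution nearest to the empirical distribution in Kuiper norm inherits the accuracy of the latter, but no method to compute it is known. What can be computed is the maximum likelihood estimator of Mösching and Dümbgen (2024). For this estimator we know of no published rate of convergence, or even consistency proof, when the number of distinct covariate values grows. Earlier theory covers two samples (Dykstra et al., 1995; Westling et al., 2023), fixed finite tables (Dardanoni and Forcina, 1998), and sieve estimators of smooth densities (Hütter et al., 2020).

Our first aim is a deterministic error bound. Marshall (1970) showed that the Grenander estimator is at least as close to any concave distribution function as the empirical distribution function is. Other univariate versions are due to Dümbgen et al. (2007) and Kim et al. (2018). Section 2 gives such an inequality for the bivariate TP2 estimator. It applies to every TP2 distribution, including singular ones, and its constant is universal.

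Our second aim is to determine the rates of convergence. Section 3 does this up to logarithmic factors, for the joint and the conditional distributions. It also shows that Marshall's inequality in its classical form is false here.

The proofs are collected in Section 4. The estimator solves a discrete obstacle problem of fourth order, and the main tool is a random path which yields a maximum principle for that problem.

## 2 A Marshall inequality

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be arbitrary points with empirical distribution $\hat R_{\rm emp}$. Denote the distinct values of the $X_i$ by $\xi_1<\dots<\xi_\ell$ and those of the $Y_i$ by $\eta_1<\dots<\eta_m$. Let $w_{jk}$ be the empirical mass of $(\xi_j,\eta_k)$. The estimator $\hat R$ gives this point the mass $q_{jk}$, where $q$ maximizes
$$\sum_{j,k}(w_{jk}\log h_{jk}-h_{jk})$$
over all nonnegative TP2 matrices $h$.

We use the following facts from Mösching and Dümbgen (2024, Lemma 3.1 and Theorem 3.2 of the arXiv version). The maximizer exists and is unique. It is positive exactly at those $(j,k)$ for which $w_{j_1k_2},w_{j_2k_1}>0$ for some $j_1\le j\le j_2$ and $k_1\le k\le k_2$. A matrix with this support is TP2 if and only if its adjacent $2\times2$ minors are nonnegative.

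The optimality conditions are expressed through
$$v(j,k):=\sum_{j'\le j,\ k'\le k}(q_{j'k'}-w_{j'k'}),\qquad 0\le j\le\ell,\quad 0\le k\le m.$$

**Lemma 1.** *(a) The function $v$ is nonnegative, and it vanishes if $j\in\{0,\ell\}$ or $k\in\{0,m\}$.*

*(b) If $v(j,k)>0$, then $q_{jk}\,q_{j+1,k+1}=q_{j,k+1}\,q_{j+1,k}>0$.*

In particular, $\hat R$ and $\hat R_{\rm emp}$ have the same marginals. We measure errors with the metric
$$d(R,R'):=\sup_B\big|\sqrt{R(B)}-\sqrt{R'(B)}\big|,$$
where $B$ runs through all rectangles, that is, products of two intervals. The Kuiper distance $\|R-R'\|_{\rm K}=\sup_B|R(B)-R'(B)|$ is at most $2d(R,R')$, but $d$ is much more sensitive to small probabilities. Throughout, $C$ denotes a universal constant whose value may change from line to line.

**Theorem 2.** *Let $R$ be any TP2 distribution, and let $\delta\in(0,1]$ satisfy $d(\hat R_{\rm emp},R)\le\delta$. Put $H:=\log(e/\delta)$. Then*
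$$d(\hat R,R)\le C\delta H^6.\tag{2}$$
*Moreover, every rectangle $B$ with an unbounded side satisfies*
$$|\hat R(B)-R(B)|\le C\delta H^2\big(\sqrt{R(B)}+\delta H^6\big).\tag{3}$$
*In particular, $\|\hat R-R\|_{\rm K}\le C\delta H^2$.*

**Remark 3 (Approximate projection).** If $\delta_*>0$ is the $d$-distance from $\hat R_{\rm emp}$ to the set of TP2 distributions, then (2) gives $d(\hat R,\hat R_{\rm emp})\le C\delta_*\log^6(e/\delta_*)$. So a convex program finds a metric projection onto this non-convex set, up to a logarithmic factor. The exact Kuiper projection is not computed here.

## 3 Rates of convergence

From now on the observations are random, and $n\ge2$.

### 3.1 The joint distribution

**Theorem 4.** *Let the $(X_i,Y_i)$ be independent with TP2 distribution $R$. With probability at least $1-8n^{-2}$,*
$$\|\hat R-R\|_{\rm K}\le C\,\frac{(\log n)^{5/2}}{\sqrt n}\qquad\text{and}\qquad d(\hat R,R)\le C\,\frac{(\log n)^{13/2}}{\sqrt n}.$$

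All product distributions are TP2, so no estimator has a worst-case rate faster than $n^{-1/2}$.

**Remark 5 (Misspecification).** Suppose that $R$ is arbitrary, with $d$-distance $\varepsilon$ from the TP2 distributions. Applying Theorem 2 to a nearby TP2 distribution gives, with the same probability,
$$d(\hat R,R)\le C\big(\varepsilon+\sqrt{\log(n)/n}\big)(\log n)^6.$$

### 3.2 Conditional distributions

Let $X_1\le\dots\le X_n$ be fixed; for a random design one conditions on them. Let the $Y_i$ be independent with distribution functions $G_{X_i}$, where $G_x$ is isotonic in $x$ with respect to likelihood ratio order.

Let $\hat G_{\xi_j}$ be the conditional distribution function under $\hat R$. For each $y$, extend it to an antitonic function $x\mapsto\hat G_x(y)$, for instance by linear interpolation. For an interval $A$ containing $k(A)\ge1$ design points, let $\bar G_A$ be the average of the $G_{X_i}$ with $X_i\in A$.

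**Theorem 6.** *With probability at least $1-8n^{-2}$, the inequalities*
$$\bar G_{A_2}(y)-\epsilon(k(A_2))\ \le\ \hat G_x(y)\ \le\ \bar G_{A_1}(y)+\epsilon(k(A_1))$$
*hold for all $x,y$ and all such intervals $A_1\le\{x\}\le A_2$, where*
$$\epsilon(k):=C\Big(\frac{(\log n)^{5/2}}{\sqrt k}+\frac{(\log n)^9}{k}\Big).$$

**Corollary 7.** *Let $\rho_n:=(\log n)^5/n$. On the event in Theorem 6 the following statements hold.*

*(a) Without any further assumption,*
$$\sup_y\ \frac1n\sum_{i=1}^n|\hat G_{X_i}(y)-G_{X_i}(y)|\le C\rho_n^{1/3}.$$

*(b) Suppose that $|G_x(y)-G_{x'}(y)|\le L|x-x'|^\alpha$ for $x,x'$ in an interval $I$ and $y$ in a set $J$, where $0<\alpha\le1$. Suppose also that each subinterval of $I$ with length $h_n:=\rho_n^{1/(2\alpha+1)}$ contains at least $cnh_n$ design points, where $c>0$. Then*
$$|\hat G_x(y)-G_x(y)|\le C(L,c,\alpha)\,\rho_n^{\alpha/(2\alpha+1)}$$
*whenever $[x-h_n,x+h_n]\subset I$ and $y\in J$.*

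Part (b) is the bound of Mösching and Dümbgen (2020) for the stochastic order estimator, under the same smoothness and design conditions, with a higher power of $\log n$. For binary $Y$ the problem is monotone binary regression, where $1/3$ and $\alpha/(2\alpha+1)$ are the classical minimax exponents.

### 3.3 Failure of root-$n$ consistency

The logarithmic factor in the first bound of Theorem 4 cannot be dropped, even for a fixed distribution and a fixed quadrant.

**Theorem 8.** *Let the $(X_i,Y_i)$ be independent with the uniform distribution $R$ on $\{(x,y):0\le y\le x\le1\}$, which is TP2. Let $S:=(2/3,\infty)\times(-\infty,1/3]$. Then*
$$\mathbb P\Big(\hat R(S)\le R(S)-\frac1{100}\sqrt{\frac{\log\log n}{n}}\Big)\to1.$$

Since $\|\hat R_{\rm emp}-R\|_{\rm K}=O_p(n^{-1/2})$, no inequality of the form $\|\hat R-R\|_{\rm K}\le C\|\hat R_{\rm emp}-R\|_{\rm K}$ can hold. The worst-case Kuiper error of $\hat R$ lies between $\sqrt{\log\log n/n}$ and $(\log n)^{5/2}/\sqrt n$, up to constants. Its exact order remains open.

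## 4 Proofs

### 4.1 A chaining inequality

The following lemma is a one-sided, critical version of the subdivision argument of Young (1936).

**Lemma 9.** *Let $\alpha\ge0$ and $\gamma>0$. For integers $0\le j\le l\le K$ let $\omega(j,l)\ge0$ and $D(j,l)\in\mathbb R$, with $D(j,j)=0$ and $D(j,j+1)\le0$. Suppose that for $j\le k\le l$,*
$$\begin{aligned}\omega(j,k)+\omega(k,l)&\le\omega(j,l),\\ D(j,l)&\le D(j,k)+D(k,l)+\alpha\,\omega(j,l)+\gamma^2,\\ D(j,l)&\le\omega(j,l)^2+\gamma^2.\end{aligned}$$
*Then, with $\omega:=\omega(0,K)$,*
$$D(0,K)\le C\big(\alpha\omega\log(2+\omega/\gamma)+\gamma\omega+\gamma^2\big).$$

**Proof.** Let $f_r$ be the maximum of $D(j,l)$ over all pairs with $\omega(j,l)\le2^r\gamma$. Then $f_0\le2\gamma^2$.

Suppose that $2^{r-1}\gamma<\omega(j,l)\le2^r\gamma$, and let $k<l$ be maximal with $\omega(j,k)\le2^{r-1}\gamma$. Then $\omega(k+1,l)\le2^{r-1}\gamma$. Splitting at $k$ and $k+1$ gives $f_r\le2f_{r-1}+2^{r+1}\alpha\gamma+2\gamma^2$. By induction, $f_r+2\gamma^2\le2^r(4\gamma^2+2r\alpha\gamma)$. Now take the smallest $r\ge0$ with $\omega\le2^r\gamma$. ∎

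### 4.2 Proofs for Section 2

**Proof of Lemma 1.** For a set $A$ of cells, the derivative of the objective at $qe^{t1_A}$, $t=0$, equals $w(A)-q(A)$. If $A$ is a row or a column, this matrix is TP2 for all $t$. If $A=\{j'\le j,\,k'\le k\}$, it is TP2 for $t\ge0$. This proves (a).

By (a), $v(j,k)$ equals the $(w-q)$-mass of each of the quadrants $\{j'\le j,\,k'>k\}$ and $\{j'>j,\,k'\le k\}$. If $v(j,k)>0$, both quadrants contain data, so the four entries in (b) are positive. Multiplying $q$ by $e^t$ on $\{j'\le j,\,k'\le k\}$ can change the sign of no adjacent minor but the one at $(j,k)$. If that minor were positive, small negative $t$ would be admissible, and $v(j,k)\le0$. ∎

**Notation.** Map each axis onto the observed values by an isotonic map which fixes these values. Let $p$ be the matrix of the image of $R$. Preimages of intervals are intervals, so $p$ is TP2 and $d(p,w)\le\delta$. Put
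$$\Delta:=\delta+d(q,w),\qquad\kappa:=\delta H^2.$$

We call $j$ the column index and write $(a,b]$ for the columns $a+1,\dots,b$. The mass of row $k$ is spread uniformly over the *heights* $y\in(k-1,k]$. Thus for $\nu=p,q,w$, a set $I$ of columns has a density $\nu(I,y)$, and $\nu(I\times J)=\int_J\nu(I,y)\,dy$. Inequality (1) remains valid for $p$ and $q$, also with densities in place of masses.

We put $v(j,y):=(q-w)((0,j]\times(0,y])\ge0$. Points with integer coordinates are called *vertices*, and $\langle s,t\rangle:=(\min(s,t),\max(s,t)]$. Rotating the table by $180^\circ$ preserves all assumptions, and by Lemma 1(a) it preserves $v$.

The three masses of a rectangle $B$ are one and the same convex combination of the masses of rectangles with integer heights. To see this, add a common uniform variable on $[0,1)$ to both heights and round down. Since $(\sqrt s-\sqrt t)^2$ is convex in $(s,t)$,
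$$|\sqrt{p(B)}-\sqrt{w(B)}|\le\delta,\qquad|\sqrt{q(B)}-\sqrt{p(B)}|\le\Delta.\tag{4}$$
In particular, $|(p-w)(B)|\le2\delta\sqrt{p(B)}+\delta^2$.

For the next three constructions, fix integers $0\le a_0<x<b_0\le\ell$ and $0\le y_1<y_0<m$ such that
$$v(x,y_0)>4\delta^2.$$
Write $J_0:=(y_1,y_0]$ and
$$I_1^0:=(a_0,x],\quad I_2^0:=(x,b_0],\quad I_1^*:=(0,x],\quad I_2^*:=(x,\ell].$$
The letters $I_1,I_2$ stand for intervals $(a,x]$ and $(x,b]$ with $a_0\le a<x<b\le b_0$.

**Layers.** The quadrants $I_2^*\times(0,y_0]$ and $I_1^*\times(y_0,m]$ have $w$-mass at least $v(x,y_0)$. By (4), their $p$-mass exceeds $\delta^2$. Define
$$U(y):=\begin{cases}p(I_2^*\times(y_0,y])&\text{if }y\ge y_0,\\ p(I_1^*\times(y,y_0])&\text{if }y\le y_0.\end{cases}$$
Cut $[0,m]$ at $y_0$ and, on each side of $y_0$, at the farthest height with $U\le2^r\delta^4$, for $r=0,1,\dots$. This yields at most $CH$ closed *layers*. The two layers adjacent to $y_0$ are called *central*. On any other layer, $U$ varies by a factor of at most $2$.

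Put $\bar h:=|U'|/U$ outside the central layers and $\bar h:=0$ inside. Then $\int\bar h\le8H$.

If $I\subset I_1^*$ or $I=(x,b]$, then (1) gives
$$p(I\times J')\,p(I_2^*\times J)\le p(I\times J)\,p(I_2^*\times J')\qquad\text{for }J<J'.\tag{5}$$
Taking $J=(0,y_0]$, and rotating the table for the lower layer, we obtain
$$p(I_i^*\times J')\le\delta^2\qquad\text{for each central layer }J'\text{ and }i=1,2.\tag{6}$$
Taking $J=(y_0,y]$, we obtain in the same way
$$p(I_i,y)\le\bar h(y)\,p(I_i\times\langle y_0,y\rangle)\qquad\text{for almost all non-central }y.\tag{7}$$

A *chain* is a sequence of points $(c_j,t_j)$, $0\le j\le K$, with two properties. The $t_j$ lie in one layer and move weakly away from $y_0$. The integers $c_j$ lie on one side of $x$ and move weakly towards $x$. For a chain put $B_{jl}:=\langle c_j,c_l\rangle\times\langle t_j,t_l\rangle$ and
$$\omega_\nu(j,l):=\max_{j=k_0\le\dots\le k_s=l}\ \sum_{r=1}^s\sqrt{\nu(B_{k_{r-1}k_r})}.$$
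This is superadditive in the sense of Lemma 9.

**Lemma 10.** *Let $I:=\langle x,c_0\rangle$ and $\mu:=\sqrt{p(I\times\langle y_0,t_0\rangle)}+\delta$. Then*
$$p(I\times\langle t_0,t_K\rangle)\le\mu^2\qquad\text{and}\qquad\omega_p(0,K)\le\mu.$$
*If the chain lies northeast or southwest of $(x,y_0)$, then also $\omega_q(0,K)\le\mu+\Delta$.*

**Proof.** By rotation, assume that the chain lies above $y_0$. The first claim follows from (6) for the central layer. For the other layers it follows from (5), because $U(t_K)-U(t_0)\le U(t_0)$.

Let $A_r\times J_r$ be the boxes of a subdivision. If the chain lies to the northeast, then $A_s<A_r$ and $J_r<J_s$ for $r<s$. So (1) gives, for $\nu=p,q$,
$$2\sqrt{\nu(A_r\times J_r)\nu(A_s\times J_s)}\le\nu(A_r\times J_s)+\nu(A_s\times J_r).$$
Hence $\omega_\nu(0,K)^2\le\nu(I\times(t_0,t_K])$, and the first claim and (4) apply.

If the chain lies to the northwest, then (5) and the Cauchy–Schwarz inequality give, for any $J$ below $t_0$ with $p(I_2^*\times J)>0$,
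$$\omega_p(0,K)^2\le p(I\times J)\,\frac{U(t_K)-U(t_0)}{p(I_2^*\times J)}.$$
Take $J=(0,y_0]$ for the central layer and $J=(y_0,t_0]$ otherwise. ∎

**Weights.** By Lemma 1(b), the columns $x$ and $x+1$ have positive $q$-density at height $y_0$. Define $\tau:=\delta^2\min_iq(I_i^*,y_0)>0$ and
$$e_i:=\max\{q(I_i,y_0),\tau\},\qquad\lambda_1:=\frac{e_2}{e_1+e_2},\qquad\lambda_2:=\frac{e_1}{e_1+e_2}.$$
Let $r_I(y):=q(I,y)/q(I,y_0)$ and $r:=r_{\{x\}}$. By (1), we have $r\le r_{I_2^*}$ above $y_0$, while
$$r_{I_2}\le r\le r_{I_1}\le r_{I_1^0}\le r_{I_1^*}\qquad\text{below }y_0.$$
Since $\lambda_1e_1=\lambda_2e_2$, it follows that
$$|\lambda_1q(I_1,y_0)-\lambda_2q(I_2,y_0)|\le\tau\qquad\text{and}\qquad\tau\int_0^mr(y)\,dy\le\delta^2.\tag{8}$$
Moreover, $\lambda_iq(I_i,y_0)\le\tau+\min\{q(I_1^0,y_0),q(I_2^0,y_0)\}$. Therefore
$$\lambda_i\,q(I_i\times J_0)\le M_1+\delta^2,\qquad M_1:=\min\Big\{1,\frac{q(I_2^0,y_0)}{q(I_1^0,y_0)}\Big\}\,q(I_1^0\times J_0).\tag{9}$$

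Suppose that $I_1$ and $I_2$ shrink, one at a time. At least one of the $e_i$ stays in $[\tau,\tau\delta^{-2}]$. So either the total increase or the total decrease of $\log(e_2/e_1)$ is at most $2H$. Each $\sqrt{\lambda_i}$ is a monotone, $1$-Lipschitz function of this logarithm with values in $[0,1]$. Hence
$$\text{the total variation of }\sqrt{\lambda_i}\text{ is at most }1+4H.\tag{10}$$

**The sweep.** The data remain fixed, and $\mathbb E$ refers to the following auxiliary Markov process. Its state consists of $(a,b)$, the closed interval $J$ of heights visited so far, and a current height $y$, which is an endpoint of $J$. It starts at $(a_0,b_0)$ and $y=y_0$, heading upwards.

1. *Narrowing.* When an integer height $y$ is reached for the first time, including the start, stop if $y=y_1$ or $v(x,y)=0$. Otherwise, if $v(\cdot,y)$ has a zero strictly between $a$ and $x$, replace $a$ by the largest such zero. Then, if it has a zero strictly between $x$ and $b$, replace $b$ by the smallest such zero.
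2. *Motion.* The height moves away from $y_0$ at unit speed, enlarging $J$.
3. *Jumps.* At rate $h$, the height jumps to the other endpoint of $J$ and reverses its direction. In the central layers, $h:=0$. Elsewhere, $h:=p(I_2,y)/p(I_2\times J)$. If this denominator vanishes, put $h:=\bar h(y)$ when heading upwards and $h:=0$ when heading downwards.

Since $v(x,m)=0$, the sweep stops by time $m$. By (7), $h\le\bar h(y)$, and each height is passed by motion at most once. Thus the number $N$ of jumps is dominated by a Poisson variable with mean $8H$.

Narrowing ensures that $v>0$ at every vertex strictly between $a$ and $b$ whose height has been processed. So Lemma 1(b) implies that at all times,
$$q(I_i,t)=r(t)\,q(I_i,y_0)\qquad\text{for almost all }t\in J.\tag{11}$$

Define
$$Z_i:=p(I_i\times(y_1,y]),\qquad T:=\Delta+\min_i\sup\sqrt{Z_i},\qquad M_0:=\min_ip(I_i^0\times J_0),$$
where the supremum is over the whole sweep. The quantity to be followed is
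$$\begin{aligned}g&:=v(x,y)-\lambda_1v(a,y)-\lambda_2v(b,y)\\&\phantom{:}=\lambda_1(q-w)(I_1\times(0,y])-\lambda_2(q-w)(I_2\times(0,y]).\end{aligned}$$
Let $V$ be its total change caused by motion and jumps.

We shall twice use the following summation rule. Fix $i\in\{1,2\}$. For $s\in(0,1)$, an *$s$-segment* is a maximal piece of the sweep without jumps, within one layer, on which $\sqrt{\lambda_i}>s$. Narrowings count as separate steps and carry the weight in force just before them. By (10), the number $n(s)$ of $s$-segments satisfies $\int_0^1n(s)\,ds\le C(N+H)$. Since $\lambda_i=\int_0^12s\,1\{\sqrt{\lambda_i}>s\}\,ds$, we obtain:

**(S)** Suppose that real contributions are attached to motion or to narrowings, and that they sum to at most $A/s$ on every $s$-segment, where $A\ge0$. Then their $\lambda_i$-weighted total is at most $C(N+H)A$.

**Lemma 11.** *(a) $\mathbb E\big((N+H)T\big)\le CH(\sqrt{M_0}+\Delta)$.*

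*(b) At all times, $\lambda_iq(I_i\times J)\le2T^2$ and $\lambda_ip(I_i\times J)\le9T^2$ for $i=1,2$.*

*(c) $\mathbb EV\ge-C\kappa(\sqrt{M_0}+\Delta)$.*

**Proof.** (a) Motion and jumps give $Z_i$ the drift
$$\pm\big(p(I_i,y)-h\,p(I_i\times J)\big),$$
with the plus sign when heading upwards. Outside the central layers, this drift is zero for $i=2$ and nonpositive for $i=1$. Indeed, this follows from the definition of $h$ and (1), or from (7) if $p(I_2\times J)=0$.

Narrowing cannot increase $Z_i$. So if we add to $Z_i$ the $p$-mass of $I_i^*$ in the unvisited part of the upper central layer, we obtain a nonnegative supermartingale. By (6) and the maximal inequality,
$$\mathbb P(\sup Z_i\ge z)\le\frac{p(I_i^0\times J_0)+\delta^2}{z}.$$
Hence $(\mathbb ET^{3/2})^{2/3}\le C(\sqrt{M_0}+\Delta)$. Since $(\mathbb E(N+H)^3)^{1/3}\le CH$, Hölder's inequality gives (a).

(b) The height $\max J$ has been visited, and the intervals have only shrunk since. So $p(I_i\times J)\le\sup Z_i$. By (4), one of the two masses $q(I_i\times J)$ is at most $T^2$. By (8) and (11), the two weighted masses $\lambda_iq(I_i\times J)$ differ by at most $\delta^2$. This gives the first bound, and (4) gives the second.

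(c) Write $q-w=q-p+(p-w)$, and accordingly $V=V_q-V_p+V_{p-w}$. By (8) and (11), $|V_q|\le(N+1)\delta^2$. The drift calculation in (a), together with (6), gives $\mathbb EV_p\le4\delta^2$. By (4) and (b), each jump contributes at most $C\delta T$ to $|V_{p-w}|$.

It remains to bound the contribution of motion to $V_{p-w}$. Fix $i$ and an $s$-segment. During its motion, $I_i=\langle x,c_j\rangle$ on $\langle t_j,t_{j+1}\rangle$, $0\le j<K$, for a chain $(c_j,t_j)$ with $c_K:=c_{K-1}$. By (b), the number $\mu$ of Lemma 10 is at most $4T/s$. The region swept by $I_i$ is $\langle x,c_0\rangle\times\langle t_0,t_K\rangle$ without $E_{0K}$, where
$$E_{jl}:=\bigcup_{k=j}^{l-1}\langle c_k,c_j\rangle\times\langle t_k,t_{k+1}\rangle\subset B_{jl}.$$

The set $E_{j,j+1}$ is empty. For $j\le k\le l$, the set $E_{jl}$ is the disjoint union of $E_{jk}$, $E_{kl}$ and one rectangle in $B_{jl}$. Also $|(p-w)(E_{jl})|\le2p(B_{jl})+2\delta^2$. Thus Lemma 9 applies to $\pm(p-w)(E_{jl})/2$, with $\omega=\omega_p$ and $\alpha=\gamma=\delta$.

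By Lemma 10 and (4), the $(p-w)$-mass of the swept region has modulus at most $C\delta H\mu\le C\delta HT/s$. Now (S) gives $|V_{p-w}|\le C\delta H(N+H)T$, and (c) follows from (a). ∎

The next lemma is the maximum principle. Its proof uses the sign of second differences of $v$ at its zeros, in the spirit of Frehse's (1971) treatment of the biharmonic obstacle problem.

**Lemma 12.** *For arbitrary vertices $(x,y_0)$ and $(x',y_1)$, with $B:=\langle x,x'\rangle\times\langle y_0,y_1\rangle$,*
$$v(x,y_0)\le v(x',y_0)+v(x,y_1)+C\kappa\big(\sqrt{p(B)}+\Delta\big).$$

**Proof.** We may assume that $v(x,y_0)>4\delta^2$, that $x'\ne x$ and, by rotation, that $y_1<y_0$. Run the sweep with $(a_0,b_0)=(x',\ell)$ if $x'<x$, and with $(a_0,b_0)=(0,x')$ otherwise. Then $M_0\le p(B)$, and initially $g\ge v(x,y_0)-v(x',y_0)$.

Suppose that $b$ is replaced by a zero of $v(\cdot,y)$. The new weight satisfies $\lambda_1'\le\lambda_1$, so $g$ changes by
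$$(\lambda_1-\lambda_1')v(a,y)+\lambda_2v(b,y)\ge0.$$
The same reasoning applies to a replacement of $a$. At the end, $g\le v(x,y)\le v(x,y_1)$. Consequently,
$$v(x,y_0)-v(x',y_0)\le v(x,y_1)-V.$$
Take expectations and use Lemma 11(c). ∎

To treat general rectangles we run the sweep a second time, with Lemma 12 controlling the narrowings. Put
$$F:=H\big(\kappa H+\sqrt{\kappa\Delta}\big).$$

**Lemma 13.** *In the setting of the sweep, let $\lambda_1^0,\lambda_2^0$ be the weights of $I_1^0,I_2^0$, and let $M:=M_0+M_1$. Then*
$$\lambda_1^0(q-w)(I_1^0\times J_0)-\lambda_2^0(q-w)(I_2^0\times J_0)\le CF(\sqrt M+\Delta).$$

**Proof.** Put $u(c,t):=v(c,t)-v(c,y_1)$ and
$$\Gamma:=u(x,y)-\lambda_1u(a,y)-\lambda_2u(b,y).$$
The initial value of $\Gamma$ is the quantity to be bounded, and motion and jumps change $\Gamma$ by $V$.

Let $T':=T+\sqrt M$. By (9), Lemma 11(b) and (4), at all times,
$$\sqrt{\lambda_i\,p(I_i\times(y_1,y])}\le CT'.\tag{12}$$
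If $(c,t)$ is a vertex with $t\ge y_1$ and $v(c,t)=0$, then Lemma 12 gives, for every $c'$,
$$\begin{aligned}u(c,t)-u(c',t)&=v(c',y_1)-v(c,y_1)-v(c',t)\\&\le C\kappa\Big(\sqrt{p(\langle c,c'\rangle\times(y_1,t])}+\Delta\Big).\end{aligned}\tag{13}$$
When the sweep stops, either $y=y_1$ and $\Gamma=0$, or $v(x,y)=0$ and $\Gamma\le C\kappa T'$ by (12) and (13).

Replacing $b$ by $b'$ decreases $\Gamma$ by
$$(\lambda_1-\lambda_1')\big(u(b',y)-u(a,y)\big)+\lambda_2\big(u(b',y)-u(b,y)\big),\tag{14}$$
where primes mark the new weights. Replacements of $a$ are treated in the same way, with the indices $1$ and $2$ exchanged.

By (12) and (13), the first term in (14) is at most
$$C\kappa T'(\lambda_1-\lambda_1')\Big(\frac1{\sqrt{\lambda_1}}+\frac1{\sqrt{\lambda_2'}}\Big)\le C\kappa T'\sum_{i=1}^2\big|\sqrt{\lambda_i}-\sqrt{\lambda_i'}\big|.$$
By (10), these terms sum to at most $C\kappa HT'$.

For the second term we use (S). Suppose that in an $s$-segment, the outer endpoint of $I_i$ moves from $c_{-1}$ to $c_0,\dots,c_K$, at the heights $t_0,\dots,t_K$. The points $(c_j,t_j)$, $j\ge0$, form a chain of zeros of $v$. By (12) and Lemma 11(b), its number $\mu$ is at most $CT'/s$. Define
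$$D(j,l):=v(c_j,t_l)-\sum_{k=j+1}^lv(c_{k-1},t_k).$$
Telescoping shows that
$$\begin{aligned}\sum_{j=0}^K\big(u(c_j,t_j)-u(c_{j-1},t_j)\big)={}&\big(u(c_0,t_0)-u(c_{-1},t_0)\big)\\&+\big(u(c_K,t_K)-u(c_0,t_K)\big)+D(0,K).\end{aligned}$$
Both differences on the right are at most $C\kappa T'/s$ by (12) and (13). For the second one we also use the first claim of Lemma 10.

We now verify the assumptions of Lemma 9. Clearly $D(j,j)=D(j,j+1)=0$. For $j\le k\le l$, Lemma 12 gives
$$\begin{aligned}D(j,l)-D(j,k)-D(k,l)&=v(c_j,t_l)-v(c_j,t_k)-v(c_k,t_l)\\&\le C\kappa\big(\sqrt{p(B_{jl})}+\Delta\big).\end{aligned}$$
By (4), $p$ may be replaced with $q$ in this bound. Furthermore, $D(j,l)\le v(c_j,t_l)+v(c_l,t_j)$, and $v$ vanishes at the other two corners of $B_{jl}$. There are two cases.

- If the chain lies northeast or southwest of $(x,y_0)$, the latter sum equals $(q-w)(B_{jl})\le q(B_{jl})$. We then take $\omega=\omega_q$.
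- Otherwise it equals $(w-q)(B_{jl})\le2p(B_{jl})+2\delta^2$. We then take $\omega=\omega_p$.

In both cases, Lemma 9 applies to $D/C$ with $\alpha=\kappa$ and $\gamma=\sqrt{\kappa\Delta}\ge\delta$. Since $\omega(0,K)\le\mu+\Delta\le C$, it yields
$$D(0,K)\le C\big(\kappa H+\sqrt{\kappa\Delta}\big)T'/s.$$

By (S), all narrowings together decrease $\Gamma$ by at most $C(N+H)(\kappa H+\sqrt{\kappa\Delta})T'$. The initial value of $\Gamma$ equals its final value, minus $V$, plus this decrease. Taking expectations and using Lemma 11(a) and (c) completes the proof. ∎

**Proof of Theorem 2.** All rectangles in this proof have vertices as corners.

**Step 1.** Suppose that one side of $B$ lies on the boundary of the table. Then $v$ vanishes at two adjacent corners of $B$. Applying Lemma 12 at each of the other two corners, and using (4), gives
$$|(q-w)(B)|\le C\kappa\big(\sqrt{q(B)}+\Delta\big).\tag{15}$$

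**Step 2.** Let $B=I\times J$ be arbitrary, with $I=(x',x'']$. To bound $(q-w)(B)$ from above, put $x:=x''$ and $I':=(x'',\ell]$. To bound $(w-q)(B)$ from above, put $x:=x'$ and $I':=(0,x']$. Let $\sigma=+1$ in the first case and $\sigma=-1$ in the second. By (15) we may assume that $I'$ is nonempty.

Let $\theta(y):=q(I,y)/q(I',y)$, with $\theta(y):=\infty$ if the denominator vanishes. This function is monotone, because $q$ is TP2 with positive row sums. So $J$ splits into at most $CH$ blocks of consecutive rows, on each of which one of the following holds:

- $\theta\ge1$;
- $0<\theta<1$, and $\theta$ varies by a factor of at most $2$;
- $\theta<\delta^2$.

We claim that for each block $J_0=(y_1,y_0]$, the rectangle $B_0:=I\times J_0$ satisfies
$$\sigma(q-w)(B_0)\le CF\big(\sqrt{q(B_0)}+\Delta\big).\tag{16}$$

If $\theta\ge1$ on $J_0$, then $B_0$ is the difference of $(I\cup I')\times J_0$ and $I'\times J_0$. Both touch the boundary and have $q$-mass at most $2q(B_0)$. Hence (15) gives (16).

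If $v(x,y_0)\le4\delta^2$, let $\tilde x$ be the other endpoint of $I$. Then
$$\sigma(q-w)(B_0)=v(x,y_0)+\big(v(\tilde x,y_1)-v(x,y_1)-v(\tilde x,y_0)\big),$$
and Lemma 12 gives (16).

In the remaining case, apply Lemma 13 with $\{I_1^0,I_2^0\}=\{I,I'\}$. Since $\theta(y_0)<1$, the weight of $I$ is at least $1/2$. We have $M_0\le p(B_0)$. If $I=I_1^0$, then $M_1\le q(B_0)$. If $I=I_2^0$, then
$$M_1=\theta(y_0)\,q(I'\times J_0)\le2q(B_0)+\delta^2.$$
Thus $\sqrt M\le C(\sqrt{q(B_0)}+\Delta)$. By (15) and (9), the term of Lemma 13 involving $I'$ has modulus at most $C\kappa(\sqrt M+\Delta)$. This proves (16).

**Step 3.** Summing (16) over the blocks gives, for every $B$,
$$|(q-w)(B)|\le CFH\big(\sqrt{q(B)}+\Delta\big).$$
Choose $B$ attaining $d_0:=d(q,w)$. If $d_0\le\delta$, then $\Delta\le2\delta$. Otherwise $\Delta\le2d_0$, and
$$|(q-w)(B)|=d_0\big(\sqrt{q(B)}+\sqrt{w(B)}\big)\ge d_0\max\{\sqrt{q(B)},d_0\}.$$
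It follows that
$$\Delta\le CFH=C\big(\kappa H^3+H^2\sqrt{\kappa\Delta}\big).$$
In either case, $\Delta\le C\kappa H^4=C\delta H^6$.

Since $d(\hat R,R)\le\Delta$, this proves (2). Now (3) follows from (15) and $d(\hat R_{\rm emp},R)\le\delta$. The bound for the Kuiper distance holds because $\delta H^6\le C$ and each rectangle is a difference of two rectangles with an unbounded side. ∎

### 4.3 Proofs for Section 3

We begin with a standard bound for the empirical distribution.

**Lemma 14.** *Let the $(X_i,Y_i)$ be independent, and let $R$ be the average of their distributions. With probability at least $1-8n^{-2}$,*
$$d(\hat R_{\rm emp},R)\le\frac{\sqrt{6\log n}+2}{\sqrt n}.$$

**Proof.** The Kullback–Leibler divergence between Bernoulli distributions with parameters $s$ and $t$ is at least $(\sqrt s-\sqrt t)^2$. So by Theorem 1 of Hoeffding (1963), a fixed set $B$ satisfies $|\sqrt{\hat R_{\rm emp}(B)}-\sqrt{R(B)}|\le t$ with probability at least $1-2e^{-nt^2}$.

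Cut each axis at the marginal $i/n$-quantiles. This gives at most $2n-1$ cells, each a singleton or an interval of mass at most $1/n$. There are at most $4n^4$ rectangles built from these cells. Every rectangle lies between two of them, the smaller possibly empty, whose $R$-masses differ by at most $4/n$. Take $t^2=6\log(n)/n$ and apply the union bound. ∎

**Proof of Theorem 4 and Remark 5.** Combine Lemma 14, Theorem 2 and the triangle inequality, noting that $H\le C\log n$. ∎

**Proof of Theorem 6.** The average $R$ of the distributions of the $(X_i,Y_i)$ has likelihood ratio ordered conditional distributions, so it is TP2. Apply Lemma 14 and (3) to $B=A\times(-\infty,y]$, and divide by $k(A)/n$. This shows that the average of the $\hat G_{X_i}(y)$ with $X_i\in A$ differs from $\bar G_A(y)$ by at most $\epsilon(k(A))$. The claim follows because $\hat G_x(y)$ is antitonic in $x$. ∎

**Proof of Corollary 7.** For (a), let $k:=\lceil n\rho_n^{1/3}\rceil$; we may assume that $2k<n$. For $k<i\le n-k$, Theorem 6 with $A_1=[X_{i-k},X_i]$ and $A_2=[X_i,X_{i+k}]$ gives
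$$|\hat G_{X_i}(y)-G_{X_i}(y)|\le G_{X_{i-k}}(y)-G_{X_{i+k}}(y)+\epsilon(k).$$
Summing shows that the average error is at most $4k/n+\epsilon(k)\le C\rho_n^{1/3}$.

For (b), take $A_1=[x-h_n,x]$ and $A_2=[x,x+h_n]$. The error is then at most $Lh_n^\alpha+\epsilon(cnh_n)\le C(L,c,\alpha)h_n^\alpha$. ∎

The last proof bounds $\hat R(S)$ by a binned version of the product-limit formula of Lynden-Bell (1971) and then optimizes the bins. The choice of bins follows the covering argument of Taylor (1972) for the variation of Brownian paths, see also Lewko and Lewko (2011).

**Proof of Theorem 8.** For $1/3\le s\le t\le2/3$ put $S_{s,t}:=(t,\infty)\times(-\infty,s]$, so that $R(S_{s,t})=2s(1-t)$.

**Step 1.** Lemma 1(a) gives $\hat R(S_{s,t})\le\hat R_{\rm emp}(S_{s,t})$. Equality holds for $s=t$, because the opposite quadrant contains no data. Applying (1) to the four parts of $S_{t,t}$ cut at $u$ and $s$ shows that
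$$\hat R(S_{s,u})\,\hat R(S_{t,t})\le\hat R(S_{s,t})\,\hat R(S_{t,u})\qquad\text{for }s\le t\le u.$$
Hence every partition $1/3=t_0<\dots<t_k=2/3$ satisfies
$$\hat R(S)\prod_{j=1}^{k-1}\hat R_{\rm emp}(S_{t_j,t_j})\le\prod_{j=1}^k\hat R_{\rm emp}(S_{t_{j-1},t_j}).\tag{17}$$
With $R$ in place of $\hat R$ and $\hat R_{\rm emp}$, this is an equality.

**Step 2.** Let $\nu_n:=\hat R_{\rm emp}-R$, and define the functions $\alpha_s:=1\{y\le s\}/s$ and $\beta_t:=1\{x>t\}/(1-t)$ of $(x,y)$. Uniformly in $s$ and $t$,
$$\frac{\hat R_{\rm emp}(S_{s,t})}{R(S_{s,t})}-1=\frac{\nu_n(\alpha_s\beta_t)}2=O_p(n^{-1/2}).$$
Taking logarithms in (17) gives, uniformly over partitions with $k\le n^{1/4}$,
$$\log\frac{\hat R(S)}{R(S)}\le\frac12\sum_{j=1}^k\nu_n\big(\alpha_{t_{j-1}}(\beta_{t_j}-\beta_{t_{j-1}})\big)+O_p(n^{-1/2}).$$

For $I=(s,t]$ let $\triangle_I:=\{(x,y):s<y\le x\le t\}$, so that $R(\triangle_I)=|I|^2$. As a function of $u$, $\beta_u$ jumps by $-1/(1-x)$ at $u=x$ and has a bounded derivative elsewhere. Evaluating $\int_I(\alpha_u-\alpha_s)\,d\beta_u$ therefore gives
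$$\alpha_s(\beta_t-\beta_s)=\int_I\alpha_u\,d\beta_u+\frac{1_{\triangle_I}}{s(1-s)}+e_I,$$
where
$$|e_I|\le C|I|\big(1\{x\in I\}+1\{y\in I\}+|I|\big).$$
The integrals add up to a bounded function which does not depend on the partition.

Let $\mathcal D$ consist of the dyadic subintervals of $(1/3,2/3]$ of levels $1,\dots,K$, where $K:=\lfloor\log_2(n)/4\rfloor$. Then
$$\sum_{I\in\mathcal D}\mathbb E|\nu_n(e_I)|\le Cn^{-1/2}\sum_{I\in\mathcal D}|I|^{3/2}\le Cn^{-1/2}.$$
Put $Z_I:=\sqrt n\,\nu_n(\triangle_I)/|I|$. Uniformly over partitions $\Pi\subset\mathcal D$, we obtain
$$\sqrt n\,\log\frac{\hat R(S)}{R(S)}\le\sum_{I=(s,t]\in\Pi}\frac{|I|\,Z_I}{2s(1-s)}+O_p(1).\tag{18}$$

**Step 3.** Let $L:=\log\log n$, and call $I\in\mathcal D$ *good* if $Z_I\le-\sqrt L/10$. Fix a point of $(1/3,2/3]$, and let $I_1\supset\dots\supset I_K$ be the intervals in $\mathcal D$ containing it. Let $N_r$ be the number of observations in $\triangle_{I_r}$, and write $Z_r:=Z_{I_r}$.

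Since $n|I_r|^2\ge\sqrt n/9$, Bernstein's inequality gives
$$\mathbb P\big(\max_r|Z_r|>2\sqrt L\big)\le K(\log n)^{-2+o(1)}\to0.$$
Given $N_1,\dots,N_r$, the count $N_{r+1}$ has distribution $\mathrm{Bin}(N_r,1/4)$. On $\{|Z_r|\le2\sqrt L\}$, the variable $Z_{r+1}$ thus has conditional mean $Z_r/2\le\sqrt L$ and conditional variance $3/4+o(1)$. By the Berry–Esseen theorem, $I_{r+1}$ is then good with conditional probability at least
$$\Phi\Big(-\frac{1.1\sqrt L}{\sqrt{3/4+o(1)}}\Big)-Cn^{-1/4}\ge(\log n)^{-0.9}$$
for large $n$, where $\Phi$ is the standard Gaussian distribution function.

So the probability that no $I_r$ is good is at most $o(1)+(1-(\log n)^{-0.9})^{K-1}$. This tends to zero, uniformly in the chosen point. By Fubini's theorem, the good intervals cover a set of length $1/3-o_p(1)$.

Let $\Pi$ consist of the maximal good intervals and the remaining intervals of level $K$. The latter contribute $O_p(1)$ to (18), because $\mathbb E|Z_I|\le1$. Since $s(1-s)\le1/4$,
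$$\sqrt n\,\log\frac{\hat R(S)}{R(S)}\le-\Big(\frac1{15}-o_p(1)\Big)\sqrt L.$$
As $R(S)=2/9$ and $2/135>1/100$, the theorem follows. ∎
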